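# Positively curved 10-manifolds with $T^3$-symmetry are standard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed, simply connected, positively curved 10-manifold with an effective isometric $T^3$-action is diffeomorphic to $S^{10}$ or $\mathbb{CP}^5$. Previously only the homotopy type was known. In every even dimension $n\ge 8$ other than 14 and 22, we show that symmetry rank greater than $n/4$ forces such a manifold to be homeomorphic to $S^n$, $\mathbb{CP}^{n/2}$ or $\mathbb{HP}^{n/4}$. This improves both the hypothesis and the conclusion of Wilking's classification.

## 1. Introduction

Manifolds are smooth and closed, and $T=T^d$ is a torus of rank $d$.

### Previous results

Let $M^n$ be simply connected, of even dimension $n\geq 8$, with positive sectional curvature and an effective isometric $T^d$-action.

* Grove and Searle [GS]: if $d=n/2$, then $M$ is diffeomorphic to $S^n$ or $\mathbb{CP}^{n/2}$.
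* Fang and Rong [FR]: if $d\ge n/2-1$, then $M$ is homeomorphic to $S^n$, $\mathbb{CP}^{n/2}$ or $\mathbb{HP}^2$.
* Wilking [Wi, Theorem 2]: if $n\ge10$ and $d\ge n/4+1$, then $M$ is homeomorphic to $S^n$ or $\mathbb{HP}^{n/4}$, or homotopy equivalent to $\mathbb{CP}^{n/2}$. Fang and Rong asked from which rank on a homeomorphism classification holds.
* Krishnan and Wiemeler [KW], building on Amann and Kennard [AK]: if $(n,d)=(10,3)$, then $M$ is homotopy equivalent to $S^{10}$ or $\mathbb{CP}^5$, and only finitely many diffeomorphism types occur.

For tori of smaller rank there are results on Euler characteristics and rational cohomology [AK, KWW, NW], but these do not determine $M$.

### New results

**Theorem A.** *Let $M$ be a simply connected, positively curved manifold with an effective isometric $T^3$-action. If $\dim M=10$, then $M$ is diffeomorphic to $S^{10}$ or $\mathbb{CP}^5$. If $\dim M=8$, then $M$ is diffeomorphic to $S^8$, $\mathbb{CP}^4$ or $\mathbb{HP}^2$.*

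In dimension 10, a diffeomorphism classification previously required $T^5$. A recent preprint of Galaz-García [GG] constructs positively curved metrics on exotic 8- and 10-spheres. By Theorem A, no such metric has $T^3$-symmetry.

**Theorem B.** *Let $M^n$ be a simply connected, positively curved manifold of even dimension $n\ge8$ with an effective isometric $T^d$-action. Suppose that $d>n/4$ and $(n,d)\ne(14,4),(22,6)$. Then $M$ is homeomorphic to $S^n$, $\mathbb{CP}^{n/2}$ or $\mathbb{HP}^{n/4}$.*

Thus the homeomorphism classification holds in Wilking's whole range, which answers the question of Fang and Rong. For $n\equiv2 \pmod 4$, the required rank is one less than Wilking's. The hypothesis cannot be relaxed to $d\ge n/4$, as $Sp(3)/Sp(1)^3$ and the Cayley plane show. We do not settle the two excluded pairs, apart from the partial result in Remark 6.7.

Both theorems use the following result, which involves no curvature. Here $\alpha(M)\in KO_{10}=\mathbb Z/2$ is the $\alpha$-invariant of a spin 10-manifold.

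**Theorem C.** *Let $T^d$ act smoothly and effectively on $M$.*

1. *Suppose that $d\ge3$ and $M$ is homotopy equivalent to $X\in\{S^8,\mathbb{CP}^4,S^{10},\mathbb{CP}^5\}$. In dimension 10, suppose also that $\alpha(M)=0$. Then $M$ is diffeomorphic to $X$.*
2. *Suppose that $M$ is homotopy equivalent to $\mathbb{CP}^m$, $m\ge4$, and has the standard Pontryagin classes. If $d\ge2\lfloor\log_2m\rfloor-1$, then $M$ is PL homeomorphic to $\mathbb{CP}^m$.*

By Dessai and Wilking [DW], the Pontryagin classes are automatically standard when $m<4d-1$. For spheres, restrictions like those in (1) go back to Schultz [Sc]. We claim novelty only for the projective cases of Theorem C, but our proof covers both.

To prove Theorem C, we extend the "cokernel of $J$" part of the normal invariant over a Borel construction. The Segal conjecture shows that the extension is trivial at every fixed point. Steenrod operations then force the relevant cohomology classes to vanish.

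We use Smith theory [Br, Chapter III] freely. The fixed set of a finite $p$-group on a mod $p$ homology sphere is a possibly empty mod $p$ homology sphere. On a mod $p$ acyclic finite complex, the fixed set is mod $p$ acyclic. For tori the same statements hold integrally, and $\chi(Y^T)=\chi(Y)$.

## 2. Extending the normal invariant

A *linear model* is a $T$-manifold $X^{2m}$ of one of two kinds:

* $X=V\cup\{\infty\}$, where $V=\lambda_1\oplus\dots\oplus\lambda_m$ is a faithful complex representation of $T$;
* $X=P(V)=S(V)/S^1$, where $V=\lambda_0\oplus\dots\oplus\lambda_m$ is a faithful complex representation of $\hat T=S^1\times T$, with $S^1$ acting by scalar multiplication.

By faithfulness, the weights $\lambda_i$ span $H^2(BT;\mathbb F_p)$, respectively $H^2(B\hat T;\mathbb F_p)$, for every prime $p$. We write $X_T=X\times_TET$.

In this section $T$ acts smoothly and effectively on a manifold $M$ homotopy equivalent to $S^{2m}$ or $\mathbb{CP}^m$, with $m\ge4$. The first lemma uses a standard argument from the theory of homotopy representations [tD].

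**Lemma 2.1.** *There are a linear model $X$ and a homotopy equivalence $f:M\to X$ such that, for every subgroup $\Gamma\subset T$ of prime power order, $f$ is homotopic to a $\Gamma$-equivariant map.*

*Proof.* If $M$ is a homotopy sphere, it has a fixed point because $\chi(M)=2$. Collapse the complement of an invariant ball around that point.

Otherwise, let $\Sigma\to M$ be a circle bundle whose Euler class generates $H^2(M;\mathbb Z)$. Then $\Sigma$ is a homotopy sphere, and the action lifts to an effective $\hat T$-action on $\Sigma$ [HY]. On the fibres over a component $F$ of $M^T$, the group $\hat T$ acts by a character $\lambda_F$ which is the identity on $S^1$. The fixed set of the torus $\ker\lambda_F$ is a homology sphere with a free circle action. It is therefore connected and equals $\Sigma|_F$. The Gysin sequence gives $\chi(F)>0$. Put
$$V=\bigoplus_F\lambda_F^{\oplus\chi(F)}.$$

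Let $H\subset\hat T$ be a finite $p$-group. Then $\Sigma^H$ is a mod $p$ homology sphere of some dimension $2k-1\ge-1$. By the Gysin sequence,
$$k=\chi(\Sigma^H/S^1)=\chi\big((\Sigma^H/S^1)^T\big)=\sum_{\lambda_F|_H=1}\chi(F)=\dim_{\mathbb C}V^H .$$
So $\dim\Sigma^H=\dim S(V)^H$. In particular $\dim_{\mathbb C} V=m+1$. No element of prime order acts trivially on $V$, so $V$ is faithful.

Give $\Sigma$ an $(S^1\times\Gamma)$-CW structure. Since $S^1$ acts freely, each cell has the form $(S^1\times\Gamma)/H\times D^i$, with $H$ a finite $p$-group and $i\le\dim\Sigma^H$. The sphere $S(V)^H$ is $(i-1)$-connected. Hence an equivariant map $\Sigma\to S(V)$ can be built cell by cell.

The induced $\Gamma$-map $M\to P(V)$ classifies the bundle $\Sigma$. So it is a homotopy equivalence whose homotopy class does not depend on $\Gamma$. ∎

Let $\varphi\in[X,G/O]$ be the normal invariant of $f$. We use Sullivan's splitting [MM, Chapter 5]. For each prime $p$ there is an equivalence of spaces
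$$(G/O)_{(p)}\simeq BSO_{(p)}\times C_p,\qquad C_p=\operatorname{Cok}J_p,$$
and the inclusion of $C_p$ factors through the natural map $SG\to(G/O)_{(p)}$. In particular $C_p$ is a homotopy retract of $SG$. It is simply connected, and its homotopy groups are finite $p$-groups.

Write $(\omega_p,c_p)$ for the two components of the $p$-localization of $\varphi$. Put $\Gamma_k=(\mathbb Z/p^k)^d\subset T$, and recall that
$$\operatorname{colim}_kH_*(B\Gamma_k;\mathbb F_p)=H_*(BT;\mathbb F_p).\tag{1}$$

**Proposition 2.2.** *The map $c_p:X\to C_p$ extends to a map $\tilde c_p:X_T\to C_p$.*

*Proof.* Let $W_k=(S^{2k+1})^d$ with its free $T$-action, and let $Y_k=X\times_{\Gamma_k}W_k$. Lemma 2.1 gives a homotopy equivalence of closed manifolds $M\times_{\Gamma_k}W_k\to Y_k$ over $W_k/\Gamma_k$. Over a small disc in the base, it is the product of the identity with a map homotopic to $f$. By transversality, its normal invariant restricts to $\varphi$ on the fibre $X$.

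So the set of classes in $[Y_k,C_p]$ that restrict to $c_p$ is nonempty. It is also finite. Hence the inverse limit of these sets along the natural maps $Y_k\to Y_{k+1}$ is nonempty, and $c_p$ extends over the mapping telescope $Y$ of the $Y_k$.

By (1) and the Serre spectral sequence, $Y\to X_T$ is a mod $p$ homology isomorphism. Obstruction theory now gives $[X_T,C_p]\cong[Y,C_p]$. ∎

The next lemma is a known consequence of the Segal conjecture.

**Lemma 2.3.** *Every map $BT\to C_p$ is null-homotopic.*

*Proof.* As a space, $SG\simeq Q_0S^0$, so it suffices to show that $[BT,(Q_0S^0)_{(p)}]=0$. By (1), this group is the inverse limit of the groups $[B\Gamma_k,(Q_0S^0)_{(p)}]$. There is no $\lim^1$ term, because the target has finite homotopy groups. By [Ca], these groups are $I(\Gamma_k)\otimes\mathbb Z_p$, where $I$ is the augmentation ideal of the Burnside ring and $\mathbb Z_p$ denotes the $p$-adic integers.

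Let $A$ be a quotient group of $\Gamma_{k+j}$, viewed as a transitive $\Gamma_{k+j}$-set. The subgroup $\Gamma_k$ acts on $A$ through $p^jA$. Either this action is trivial, or $A$ is a union of $|A/p^jA|$ isomorphic orbits and $p^j$ divides $|A/p^jA|$. So restriction maps $I(\Gamma_{k+j})$ into $p^jI(\Gamma_k)$, and the inverse limit is zero. ∎

**Lemma 2.4.** *Suppose that $f$ preserves rational Pontryagin classes. Then $\omega_p=0$ unless $p=2$ and $m\equiv1\pmod4$. In all cases $\omega_p$ vanishes on the $(2m-2)$-skeleton of $X$.*

*Proof.* The map $G/O\to BSO$ is a rational equivalence, so $\varphi$ is rationally trivial. Hence $\omega_p$ is a torsion element of $\widetilde{KO}(X)_{(p)}$. The groups $\widetilde{KO}(S^{2m})$ and $\widetilde{KO}(\mathbb{CP}^m)$ are torsion-free unless $m\equiv1\pmod4$, when their torsion is $\mathbb Z/2$ [Fu]. In that case the skeleton is a point or $\mathbb{CP}^{m-1}$, and its $\widetilde{KO}$ is torsion-free. ∎

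## 3. Classes that vanish at the fixed points

We say that $u\in H^*(X_T;\mathbb F_p)$ *vanishes at the fixed points* if it restricts to zero on $\{x\}_T=BT$ for all $x\in X^T$. By Lemma 2.3, every class of positive degree pulled back by $\tilde c_p$ has this property. All degrees below are cohomological.

**Lemma 3.1.** *Let $X$ be a linear model. Let $u\in H^q(X_T;\mathbb F_p)$, with $q\le\dim X$, be a nonzero class that vanishes at the fixed points. Then there are a basis $t_1,\dots,t_d$ of $H^2(BT;\mathbb F_p)$ and a nonzero homogeneous $v\in H^*(BT;\mathbb F_p)$ such that:*

* *$\deg v\le q-2$;*
* *$t_1\cdots t_d$ divides $v$;*
* *every Steenrod operation that annihilates $u$ annihilates $v$.*

*Proof.* All weights are reduced mod $p$.

First let $X=V\cup\{\infty\}$. Since $u$ vanishes at $\infty$ and $q\le2m$, the Thom isomorphism shows that $q=2m$ and that $u$ is a nonzero scalar multiple of the Thom class $U$. Vanishing at $0$ gives $\prod\lambda_i=0$, so some $\lambda_i$ is zero. Let $v$ be the product of the nonzero $\lambda_i$. These contain a basis, and $\deg v\le q-2$.

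For a Steenrod operation $\theta$, write $\theta U=w_\theta U$. The zero weights do not contribute to the characteristic class $w_\theta$, so $\theta v=w_\theta v$. If $\theta u=0$, then $w_\theta=0$, and hence $\theta v=0$.

Now let $X=P(V)$ and $R=H^*(B\hat T;\mathbb F_p)$. Then
$$H^*(X_T;\mathbb F_p)=R/(\lambda_0\cdots\lambda_m).$$
Restriction to the fixed point given by the $i$-th coordinate line is reduction modulo $\lambda_i$. Since $q\le2m$, we may regard $u$ as a polynomial in $R$. It is divisible by each $\lambda_i$, but not by their product. So for some weight $\lambda$ we have
$$u=\lambda^aw,\qquad a\ge1,\qquad\lambda\nmid w,\qquad\lambda^{a+1}\mid\lambda_0\cdots\lambda_m .$$
Let $v$ be the image of $w$ in $R/(\lambda)\cong H^*(BT;\mathbb F_p)$. Extend $\lambda$ to a basis $\lambda,t_1,\dots,t_d$ consisting of weights. Then $t_1\cdots t_d$ divides $w$, and hence $v$.

By the Cartan formula, $\theta(\lambda^aw)\equiv\lambda^a\theta(w)\pmod{\lambda^{a+1}}$. If $\theta u=0$ in $H^*(X_T;\mathbb F_p)$, the left side is divisible by $\lambda^{a+1}$. So $\lambda$ divides $\theta w$, which means that $\theta v=0$. ∎

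## 4. Proofs of Theorem C(1) and Theorem A

We need the first homotopy groups of $C_p$. They follow from the stable stems and the image of $J$ [To; MM, Chapter 5].

* For $p\ge5$, the space $C_p$ is 10-connected.
* The nonzero groups $\pi_i(C_3)$ with $i\le13$ are $\pi_{10}\cong\pi_{13}\cong\mathbb Z/3$. They are generated by $\beta_1$ and $\beta_1\alpha_1$.
* The nonzero groups $\pi_i(C_2)$ with $i\le10$ are $\pi_6\cong\pi_8\cong\pi_9\cong\mathbb Z/2$. They are generated by $\nu^2$, $\bar\nu$ and $\bar\nu\eta=\nu^3$.

Let $C'$ be the 7-connected cover of $C_2$. Let $\iota_{10}\in H^{10}(C_3;\mathbb F_3)$, $\iota_6\in H^6(C_2;\mathbb F_2)$ and $\iota_8\in H^8(C';\mathbb F_2)$ be the fundamental classes.

The first $k$-invariants of $C_3$ and $C'$ are nonzero, because $\beta_1\alpha_1\neq0$ and $\bar\nu\eta\neq0$. They lie in $H^{14}(K(\mathbb Z/3,10);\mathbb F_3)$ and $H^{10}(K(\mathbb Z/2,8);\mathbb F_2)$. These groups are spanned by $P^1\iota$ and $Sq^2\iota$, respectively. Therefore
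$$P^1\iota_{10}=0,\qquad Sq^2\iota_8=0.\tag{2}$$

*Proof of Theorem C(1).* We may assume $d=3$. Choose $f:M\to X$ as in Lemma 2.1. We first show that every $c_p$ is null-homotopic. This is clear for $p\ge5$.

**The prime 3.** Only dimension 10 needs an argument. Suppose that $u=\tilde c_3^{\,*}\iota_{10}\ne0$. Lemma 3.1 and (2) give a nonzero $v$ of degree at most 8, divisible by $t_1t_2t_3$, with $P^1v=0$. Up to a scalar, $v=t_1t_2t_3$ or $v=t_1t_2t_3\ell$ for a linear form $\ell$. Accordingly,
$$P^1v=v\,(t_1^2+t_2^2+t_3^2)\qquad\text{or}\qquad P^1v=v\,(t_1^2+t_2^2+t_3^2+\ell^2).$$
Both are nonzero, because the quadratic form $\sum t_i^2$ has rank three and $\ell^2$ has rank one. This contradiction shows that $u=0$. Since $[X,C_3]=H^{10}(X;\mathbb F_3)$, the map $c_3$ is null-homotopic.

**The prime 2.** No nonzero class of degree at most 4 is divisible by $t_1t_2t_3$. So Lemma 3.1 gives $\tilde c_2^{\,*}\iota_6=0$, and $\tilde c_2$ lifts to a map $c':X_T\to C'$.

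For $x\in X^T$, Lemma 2.3 shows that the restriction of $c'$ to $\{x\}_T$ factors through the fibre $K(\mathbb Z/2,5)$ of $C'\to C_2$. Since $H^5(BT;\mathbb F_2)=0$, this restriction is null-homotopic. Thus $u=c'^*\iota_8$ vanishes at the fixed points.

If $u\ne0$, then Lemma 3.1 and (2) give $v=t_1t_2t_3$ and $Sq^2v=0$. But $Sq^2v=v(t_1+t_2+t_3)\ne0$. So $u=0$, and $c_2$ lifts to the 8-connected cover of $C_2$. As $H^9(X;\mathbb F_2)=0$ and $\pi_{10}(C_2)=0$, the map $c_2$ is null-homotopic.

**Surgery.** The map $f$ preserves rational Pontryagin classes. This follows from [DW] for projective spaces and from the signature theorem for spheres. So Lemma 2.4 applies. Since $L_{2m+1}(\mathbb Z)=0$, the surgery exact sequence [Wa] shows that $\varphi$ determines the diffeomorphism type of $M$.

In dimension 8, all localizations of $\varphi$ vanish. So $\varphi=0$, and $M$ is diffeomorphic to $X$.

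In dimension 10, the element $\varphi$ has 2-power order and vanishes on the 8-skeleton. Hence it comes from an element of order at most two in $\pi_{10}(G/O)\cong\Theta_{10}\cong\mathbb Z/6$ [KM]. It follows that $M$ is diffeomorphic to $X\#\Sigma$, for a homotopy sphere $\Sigma$ of order at most two.

The $\alpha$-invariant is additive, vanishes in positive scalar curvature, and maps $\Theta_{10}$ onto $\mathbb Z/2$ [Hi]. So $\alpha(\Sigma)=\alpha(M)-\alpha(X)=0$, and $\Sigma$ is the standard sphere. ∎

*Proof of Theorem A.* In dimension 10, $M$ is homotopy equivalent to $S^{10}$ or $\mathbb{CP}^5$ by [KW]. It is therefore spin, and $\alpha(M)=0$ by [Hi]. Now apply Theorem C(1).

In dimension 8, $M$ is homeomorphic to $S^8$, $\mathbb{CP}^4$ or $\mathbb{HP}^2$ by [FR]. Theorem C(1) handles the first two cases. A smooth manifold homeomorphic to $\mathbb{HP}^2$ is diffeomorphic to it, by Kramer and Stolz [KS]. ∎

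## 5. Proof of Theorem C(2)

Cohomology in this section has coefficients in $\mathbb F_2$. We identify $[Y,SG]$ with $1+\tilde\pi^0_s(Y)$. Composition in $SG$ then corresponds to multiplication, and the loop sum of $1+a$ and $1+b$ is $1+a+b$. For $\kappa\in H^*(SG)$, write $\kappa(a)=(1+a)^*\kappa$.

Let $e_i\in H^i(SG)$ be the cohomology suspension of $w_{i+1}\in H^{i+1}(BSG)$. As a suspension, it is primitive for composition. Also $e_i(a)$ is additive in $a$, since it is the functional operation $Sq^{i+1}$ of the stable map $a$. These two facts give $e_i(ab)=0$.

We use the following results of Brumfiel, Madsen and Milgram [BMM]; see also [MM, Chapters 4 and 7]. There are classes $K_q\in H^q(G/O)$, for $q=2^{j+1}-2$ and $j\ge1$, with these properties.

**(K1)** The Kervaire surgery obstruction of a map $\phi:Y\to G/O$, with $Y$ an even-dimensional manifold, is $\langle \mathrm{Wu}(Y)^2\sum_q\phi^*K_q,[Y]\rangle$. Here $\mathrm{Wu}(Y)$ is the total Wu class.

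**(K2)** The pullback of $K_q$ to $SG$ is primitive for composition:
$$K_q(a+b+ab)=K_q(a)+K_q(b).$$

**(K3)** For the loop sum,
$$K_q(a+b)=K_q(a)+K_q(b)+\sum_{0<i<q}e_i(a)\,e_{q-i}(b).$$

**Lemma 5.1.** *Let $y,y'$ be independent variables of degree one. If a Steenrod operation $\theta$ annihilates $y^ky'^{\,l}$ whenever $k+l=q$, then $\theta K_q=0$ in $H^*(SG)$.*

*Proof.* The cohomology of $SG\simeq Q_0S^0$ is that of the infinite symmetric group, and it is detected on elementary abelian 2-subgroups [MM, Chapter 3]. So it suffices to prove $\theta K_q(a)=0$ when $E$ is an elementary abelian 2-group and $a$ lies in the augmentation ideal $I$ of its Burnside ring.

Let $\mathcal Q\subset H^q(BE)$ be the span of the products $x^kx'^{\,l}$ with $x,x'\in H^1(BE)$. Then $\theta\mathcal Q=0$. We show that $K_q(a)\in\mathcal Q$.

Every transitive $E$-set is a product of two-element $E$-sets. Hence $I$ is additively generated by products $ab$ with $a,b\in I$, together with the elements $z=[E/L]-2$, where $L$ has index two. Each such $z$ is pulled back from $B(E/L)$. So $K_q(z)\in\mathcal Q$, and $e_i(z)$ is the $i$-th power of a class of degree one.

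It follows that every $e_i(a)$ is a sum of such $i$-th powers. By (K3), $K_q$ is then additive modulo $\mathcal Q$. By (K2), $K_q(ab)\in\mathcal Q$. Thus $K_q(I)\subset\mathcal Q$. ∎

**Lemma 5.2.** *Let $q=2^{j+1}-2$ and $d\ge2j-1$. Let $v\in\mathbb F_2[t_1,\dots,t_d]=H^*(BT)$ be nonzero, homogeneous of degree less than $q$, and divisible by $t_1\cdots t_d$. Then some Steenrod operation $\theta$ satisfies $\theta v\neq0$ and $\theta K_q=0$ in $H^*(SG)$.*

*Proof.* Embed $H^*(BT)$ in $H^*(B(\mathbb Z/2)^d)=\mathbb F_2[y_1,\dots,y_d]$ by $t_i=y_i^2$. Every monomial is uniquely a product of distinct *binary factors* $y_i^{2^b}$. Milnor's total operation $\psi=\sum_R Sq^R\,\xi^R$ is multiplicative [Mi], and
$$\psi(y^{2^b})=y^{2^b}+\sum_{a\ge1}y^{2^{a+b}}\xi_a^{2^b}\qquad(\deg y=1).$$

Choose a monomial of $v$ with the largest number $s$ of binary factors, and let their exponents be $2^{b_1},\dots,2^{b_s}$. Then $s\ge d$, each $b_i\ge1$, and $\sum2^{b_i}=\deg v$. Choose distinct positive integers $a_1,\dots,a_s$ such that the numbers $a_i+b_i$ are also distinct. Let $\theta$ be the coefficient of $\prod_i\xi_{a_i}^{2^{b_i}}$ in $\psi$.

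A contribution to $\theta v$ uses at least one binary factor for each $\xi_{a_i}$. By the maximality of $s$, it comes from a monomial with exactly $s$ binary factors, ordered as $y_{r_1}^{2^{b_1}},\dots,y_{r_s}^{2^{b_s}}$. The contribution is $\prod_i y_{r_i}^{2^{a_i+b_i}}$, and this determines the sequence $(r_i)$. So there is no cancellation, and $\theta v\ne0$.

Now suppose that $\theta(y^ky'^{\,l})\ne0$ with $k+l=q$. Then the terms in the binary expansions of $k$ and $l$ can be divided into $s+1$ groups with sums
$$2^{b_1},\ \dots,\ 2^{b_s},\ q-\deg v .$$
All these sums are positive and even. Let $h(k)$ be the number of terms in the binary expansion of $k$.

If $k$ and $l$ are even, then $k/2+l/2=2^j-1$. So $s+1\le h(k)+h(l)=j$.

If $k=2k'+1$ and $l=2l'+1$, then the two terms equal to 1 lie in the same group. So $s+1\le1+h(k')+h(l')$. Since $k'+l'+2=2^j$, we have
$$2^{h(k')+h(l')}\le(k'+1)(l'+1)\le2^{2j-2}.$$

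In both cases $s\le2j-2$, which contradicts $s\ge d$. Lemma 5.1 now gives $\theta K_q=0$. ∎

*Proof of Theorem C(2).* Choose $f:M\to X=\mathbb{CP}^m$ as in Lemma 2.1. By Sullivan's classification [Wa, §14C], it suffices to show that the surgery obstruction of $\varphi|_{\mathbb{CP}^k}$ vanishes for $2\le k\le m-1$.

For even $k$, the obstruction is one eighth of a difference of signatures. It vanishes by the signature theorem, because $\varphi$ is rationally trivial.

For odd $k$, by (K1), it suffices to show that $\varphi^*K_q$ vanishes on $\mathbb{CP}^{m-1}$ whenever $q=2^{j+1}-2\le2m-2$. For such $q$ we have $2^j\le m$, and so $d\ge2j-1$.

Let $g$ be the composite of $\tilde c_2$ with $C_2\to SG$, and put $u=g^*K_q\in H^q(X_T)$. By Lemma 2.4, the classes $u$ and $\varphi^*K_q$ agree on $\mathbb{CP}^{m-1}$. By Lemma 2.3, $u$ vanishes at the fixed points.

Suppose $u\ne0$. Take $v$ from Lemma 3.1 and $\theta$ from Lemma 5.2. Then $\theta u=g^*\theta K_q=0$ but $\theta v\ne0$, a contradiction. So $u=0$. ∎

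## 6. Proof of Theorem B

In this section $M^n$ is simply connected and positively curved, $n=2m\ge8$, and $T^d$ acts effectively and isometrically, with $4d>n$.

We use three classical theorems on positively curved manifolds. In even dimensions, isometric torus actions have fixed points (Berger), and orientable manifolds are simply connected (Synge). Two totally geodesic submanifolds meet if their dimensions add up to at least that of the ambient manifold (Frankel). We also use the following results.

**(P1)** [Wi, Theorem 2.1] The inclusion of a totally geodesic submanifold $N^{n-k}\subset M$ is $(n-2k+1)$-connected. It is $(n-2k+2)$-connected if a circle in $T$ fixes $N$.

**(P2)** [Wi, Lemma 2.2] Suppose that $N^{n-k}\subset M$ is oriented, its inclusion is $(n-k-l)$-connected, and $n-k-2l>0$. Let $e\in H^k(M)$ be Poincaré dual to $N$. Then multiplication by $e$ from $H^i(M)$ to $H^{i+k}(M)$ is onto for $l\le i<n-k-l$ and injective for $l<i\le n-k-l$. This holds over $\mathbb F_p$ as well as $\mathbb Z$, since the map is the composite
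$$H^i(M)\to H^i(N)\cong H_{n-k-i}(N)\to H_{n-k-i}(M)\cong H^{i+k}(M).$$

**(P3)** [GS] If a circle in $T$ has a fixed component of codimension two, then $M$ is diffeomorphic to $S^n$ or $\mathbb{CP}^m$.

**(P4)** [FR, Wi, KW] If $4d\ge n+4$ or $(n,d)=(10,3)$, then $M$ is homotopy equivalent to $S^n$ or $\mathbb{CP}^m$, or homeomorphic to $\mathbb{HP}^{n/4}$.

The cases not covered by (P4) are $n=4d-2$ with $d\ge4$. Our main task is to determine the homotopy type of $M$ in these cases.

### Maximal components

Consider the components of the sets $M^g$, for $1\ne g\in T$. Each is $T$-invariant, totally geodesic and even-dimensional, and contains a $T$-fixed point. We call one a *maximal component* if it is maximal among them under inclusion.

**Lemma 6.1.** *Let $n=4d-2$ and $d\ge4$.*

*(a) Each maximal component $N$ is simply connected, and is a component of $M^g$ for some $g$ of prime order. Either the kernel of the $T$-action on $N$ is finite and $\dim N\ge2d$, or it is a circle and $\dim N\ge2d-2$. If $\dim N\ge2d$, then $N\subset M$ is 3-connected.*

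*(b) Any two points of $M^T$ lie in a common maximal component. Some maximal component has dimension at least $2d$.*

*Proof.* (a) By maximality, the kernel $H$ acts freely on the normal spheres of $N$. So $H$ is finite cyclic or a circle, and $N$ is a component of $M^g$ for every $1\ne g\in H$. The dimension bounds hold because $T/H$ acts faithfully on $T_xN$ for $x\in N^T$.

If $\dim N\ge2d$, then (P1) shows that the inclusion is 3-connected, so $N$ is simply connected. Otherwise $H$ is a circle. Then $N$ is orientable and Synge's theorem applies.

(b) This is the containment argument of [AK]. For $x\in M^T$ and an involution $\sigma\in T$, let $2c_x(\sigma)$ be the codimension of $M^\sigma$ at $x$. Each of the $m$ weights at $x$ is nontrivial on at most $2^{d-1}$ involutions. Since $m+1=2d<2^d$, for $x,y\in M^T$ we get
$$\sum_{\sigma}\big(c_x(\sigma)+c_y(\sigma)\big)\le m2^d<(m+1)(2^d-1).$$
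So $c_x(\sigma)+c_y(\sigma)\le m$ for some $\sigma$. By Frankel's theorem, $x$ and $y$ lie in the same component of $M^\sigma$. Taking $x=y$ gives $c_x(\sigma)\le d-1$, and hence a component of dimension at least $2d$. ∎

**Lemma 6.2.** *For all even $n\ge8$ and $d>n/4$, we have $H_3(M;\mathbb Z)=0$. Moreover, either $H_2(M;\mathbb Z)=0$, or $H_2(M;\mathbb Z)\cong\mathbb Z$ and a generator $z\in H^2(M;\mathbb Z)$ has $z^2\ne0$ modulo every prime.*

*Proof.* We use induction on $n$. The claim holds when (P3) or (P4) applies. Otherwise $n=4d-2$ with $d\geq4$, and there is a maximal component $N$ of dimension at least $2d\ge8$.

Let $d'$ be the rank of the torus acting effectively on $N$. Either $d'=d$, or $d'=d-1$ and $N$ has codimension at least four. In both cases $4d'>\dim N$, so the claim holds for $N$. It passes to $M$ because the inclusion is 3-connected. ∎

**Lemma 6.3.** *Let $n=4d-2$ and $d\ge4$. If a circle in $T$ has a fixed component of codimension four, then $M$ is homotopy equivalent to $S^n$ or $\mathbb{CP}^m$.*

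*Proof.* Fix a prime $p$, and write $H^i=H^i(M;\mathbb F_p)$ and $b_i=\dim H^i$. By (P1) and (P2), there is $e\in H^4$ such that $e:H^i\to H^{i+4}$ is onto for $2\le i<n-6$ and injective for $2<i\le n-6$. As $4$ divides $n-6$, Poincaré duality gives
$$b_4=b_8=\dots=b_{n-6}=b_6\le b_2 .$$

If $H_2(M;\mathbb Z)=0$, then $b_4=0$ and $e=0$. So $H^i=0$ for $0<i\le n-6$, and $M$ is a mod $p$ homology sphere by duality.

Otherwise Lemma 6.2 gives $b_2=b_4=b_6=1$ and $H^3=0$. Since $eH^2=H^6$, the class $e$ is a nonzero multiple of $z^2$. Now $H^7=eH^3=0$, so $eH^5\subset zH^7=0$, and therefore $H^5=0$. Periodicity and duality give $H^*=\mathbb F_p[z]/(z^{m+1})$.

This holds for all $p$. So $M$ has the integral cohomology ring of $S^n$ or $\mathbb{CP}^m$. Being simply connected, it has the same homotopy type. ∎

In view of (P3), (P4) and Lemma 6.3, we may now assume:

**(∗)** $n=4d-2$, where $d=5$ or $d\ge7$, and no circle in $T$ has a fixed component of codimension two or four.

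**Lemma 6.4.** *Under (∗), either all maximal components are homotopy spheres, or all are homotopy complex projective spaces.*

*Proof.* Let $N$ be a maximal component of codimension $k$ and effective rank $d'$. Either $d'=d$ and $k\ge2$, or $d'=d-1$ and $k\ge6$. So $8\le\dim N\le4d'-4$, and (P4) applies to $N$.

Suppose that $N$ is homeomorphic to $\mathbb{HP}^r$. A torus acting effectively on a cohomology $\mathbb{HP}^r$ has rank at most $r+1$ [HS], so $\dim N=4d'-4$. Thus either $k=2$, or $k=6$ and a circle fixes $N$. In both cases the inclusion is $(n-k-4)$-connected, and $n-k-4\ge8$. It follows that $H^k(M;\mathbb Z)=0$, and that a generator of $H^4(M;\mathbb Z)$ has nonzero square. But (P2), with $l=4$, says that multiplication by $e=0$ is injective on $H^8(M;\mathbb Z)$. This is a contradiction.

It remains to show that any two maximal components $N_1,N_2$ have the same type. By Lemma 6.1(b), we may assume that they share a point $x\in M^T$. Choose $T$-invariant 4-dimensional subspaces $W_i\subset T_xN_i$. Together they involve at most four weights. Since $d\ge5$, some circle acts trivially on both. So there is a maximal component $N_3$ through $x$ that is tangent to both.

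The component $Q_i$ of $N_i\cap N_3$ through $x$ has dimension at least four. In each of $N_i$ and $N_3$, it is a fixed component of an element of $T$ of prime order. In a homotopy sphere, such a component has Euler characteristic 2. In a homotopy complex projective space, it has Euler characteristic $1+\frac12\dim Q_i\ge3$, by Smith theory on the circle bundle as in Lemma 2.1. Hence $N_1$, $N_3$ and $N_2$ have the same type. ∎

### A coding bound and a recognition lemma

The use of error-correcting codes in this setting is due to Wilking [Wi].

**Lemma 6.5.** *Under (∗), some maximal component has codimension $2c$ with $8c\le5d$.*

*Proof.* The isotropy representation at $x\in M^T$ embeds the subgroup $(\mathbb Z/2)^d\subset T$ in $\mathbb F_2^{2d-1}$. The image of $\sigma$ has Hamming weight $c_x(\sigma)$. It suffices to show that the least nonzero weight $D$ is at most $5d/8$. Suppose it is larger.

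The sphere-packing bound gives
$$\sum_{i\le t}\binom{2d-1}{i}\le2^{d-1}\quad\text{if }D\ge2t+1.$$
Deleting one coordinate first gives
$$\sum_{i\le t}\binom{2d-2}{i}\le2^{d-2}\quad\text{if }D\ge2t+2 .$$
For $d\le12$, use the first inequality when the lower bound for $D$ is odd and the second when it is even. Each case is a contradiction:

| $d$ | 5 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|
| $D\ge$ | 4 | 5 | 6 | 6 | 7 | 7 | 8 |
| left side | 9 | 92 | 106 | 137 | 1160 | 1562 | 1794 |
| right side | 8 | 64 | 64 | 128 | 512 | 1024 | 1024 |

For $d\ge13$, put $t=\lfloor d/4\rfloor+1\ge4$. Then $2t\le5d/8<D$ and $2t\le d\le4t-1$. It suffices to show that $A(d,t)=2^{1-d}\binom{2d-1}{t}$ exceeds 1.

For $d\ge2t$ we have $A(d+1,t)/A(d,t)\le\frac12(\frac43)^2<1$. Hence $A(d,t)\ge A_t:=A(4t-1,t)$. Finally $A_4=23751/16384>1$, and for $t\ge4$,
$$\frac{A_{t+1}}{A_t}=\frac{8t+5}{16(t+1)}\prod_{i=0}^{t-1}\frac{8t+4-i}{8t-3-i}\ \ge\ \frac{37}{80}\Big(1+\frac7{8t}\Big)^t\ \ge\ \frac{37}{80}\Big(\frac{39}{32}\Big)^4>1 .\qquad∎$$

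The next lemma is a version of [Wi, Theorem 4.1].

**Lemma 6.6.** *Let $T^d$ act smoothly, with a fixed point, on a $q$-connected manifold $Y$, where $q\ge1$ and $2q+d+1\ge\dim Y$. Suppose that $Y^g$ is a mod $p$ homology sphere whenever $g\in T$ has prime order $p$. Then $Y$ is a homotopy sphere.*

*Proof.* Fix $p$ and use coefficients in $\mathbb F_p$. Let $Z$ be the complement of an invariant open ball around a fixed point. Let $S$ be the union of the sets $Z^g$, for $g$ of order $p$. Each $Z^g$ is acyclic, and by Smith theory so are all their intersections. Hence $S$ is acyclic. So $H^*(Z,S)\cong\tilde H^*(Z)$ is concentrated in the degrees from $q+1$ to $\dim Y-q-1$. Any two of these degrees differ by less than $d$.

The isotropy groups outside $S$ are finite of order prime to $p$. So $H_T^*(Z,S)$ is finite-dimensional. Consider the Serre spectral sequence
$$H^*_T(Z,S)\otimes H^*(T)\Longrightarrow H^*(Z,S).$$
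Suppose $H^*_T(Z,S)\ne0$, with lowest degree $a$ and highest degree $b$. The corner terms $E_2^{a,0}$ and $E_2^{b,d}$ survive, and their total degrees differ by at least $d$. This is impossible.

So $H^*_T(Z,S)=0$, and hence $\tilde H^*(Z)=0$. As $p$ was arbitrary, $Y$ is a simply connected integral homology sphere. ∎

### Completion of the proof

Assume (∗). Let $N$ be the maximal component given by Lemma 6.5, and put $q=n-4c+1$. By (P1), the inclusion $N\subset M$ is $q$-connected. From $8c\le5d$ we obtain
$$c\le d-2,\qquad 7\le q<\dim N,\qquad 2q+d+1\ge n+1.\tag{3}$$
Every maximal component $N'$ satisfies $\dim N+\dim N'\ge n-2c+2d-2\ge n+2$. So $N\cap N'$ is nonempty, and its components have dimension at least two. We treat the two cases of Lemma 6.4 in turn.

**Case 1: all maximal components are homotopy spheres.** Then $M$ is $q$-connected.

Let $x\in N^T$ and $y\in M^T$, and choose a maximal component $N'$ containing both. Write $N$ as a component of $M^g$, with $g$ of prime order $p$. The mod $p$ homology sphere $(N')^g$ has positive dimension at $x$, so it is connected. Thus $y\in N$. This proves $M^T\subset N$, and so $\chi(M^T)=\chi(N)=2$.

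Now let $h\in T$ have any prime order $p$. Each component of $M^h$ lies in a maximal component. It is therefore a point or an even-dimensional mod $p$ homology sphere. Since $\chi(M^h)=\chi(M^T)=2$, the whole set $M^h$ is a mod $p$ homology sphere. By (3) and Lemma 6.6, $M$ is a homotopy sphere.

**Case 2: all maximal components are homotopy complex projective spaces.** Let $z$ generate $H^2(M;\mathbb Z)\cong H^2(N;\mathbb Z)$, and let $\Sigma\to M$ be the circle bundle with Euler class $z$. Then $\Sigma|_N$ is a homotopy sphere and its inclusion in $\Sigma$ is $q$-connected. So $\Sigma$ is $q$-connected.

We claim that $z$ restricts to a generator on every maximal component $N'$, so that $\Sigma|_{N'}$ is a homotopy sphere. If $\dim N'\ge2d$, this follows from Lemma 6.1(a). Otherwise a circle fixes $N'$. A component $Q$ of $N\cap N'$ is then a fixed component of this circle in $N$. So $\Sigma|_Q$ is the fixed set of a suitable lift of the circle to $\Sigma|_N$, and it is an integral homology sphere. As $\dim Q\ge2$, the class $z|_Q$ generates $H^2(Q;\mathbb Z)\cong\mathbb Z$. Hence $z|_{N'}$ is indivisible, which proves the claim.

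Lift the $T$-action to $\Sigma$, and twist the lift by a character so that it fixes one fibre pointwise. Let $g\in T$ have prime order $p$. Each component of $\Sigma^g$ has the form $\Sigma|_F$, for a component $F$ of $M^g$. For each maximal component $N'$, the set $(\Sigma|_{N'})^g$ is empty or a connected mod $p$ homology sphere.

Choosing $N'\supset F$ shows that each component of $\Sigma^g$ is a mod $p$ homology sphere. Given two components $\Sigma|_{F_1}$ and $\Sigma|_{F_2}$, Lemma 6.1(b) provides an $N'$ containing a $T$-fixed point of each $F_i$. The connected set $(\Sigma|_{N'})^g$ meets both components, so they coincide.

Thus $\Sigma^g$ is a mod $p$ homology sphere. By (3) and Lemma 6.6, $\Sigma$ is a homotopy sphere. By the Gysin sequence, $M$ has the integral cohomology ring, and hence the homotopy type, of $\mathbb{CP}^m$.

**The homeomorphism type.** We have shown that, under the hypotheses of Theorem B, $M$ is homeomorphic to $\mathbb{HP}^{n/4}$ or homotopy equivalent to $S^n$ or $\mathbb{CP}^m$. A homotopy sphere of dimension $n\geq 8$ is homeomorphic to $S^n$, by Smale's theorem.

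If $M\simeq\mathbb{CP}^m$, then $m<2d$, so the Pontryagin classes are standard by [DW]. With $j=\lfloor\log_2m\rfloor\ge2$, we have $d\ge2^{j-1}+1\ge2j-1$. Theorem C(2) shows that $M$ is homeomorphic to $\mathbb{CP}^m$. This proves Theorem B. ∎

**Remark 6.7.** The pairs $(14,4)$ and $(22,6)$ are excluded because there are binary linear codes with parameters $[7,4,3]$ and $[11,6,4]$. These violate the bound in Lemma 6.5.

For $(n,d)=(14,4)$, Amann and Kennard [AK, Theorem 7.1] prove the following alternative. Either $M$ is 3-connected with $\chi(M)=2$, or $M$ has the integral homology of $\mathbb{CP}^7$ and its cohomology is generated by classes $z\in H^2$ and $x\in H^4$ with $z^2=\mu x$, $\mu\in\mathbb Z$. In the second case Lemma 6.2 gives $\mu=\pm1$. Then $M$ is homeomorphic to $\mathbb{CP}^7$, by [DW] and Theorem C(2).
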